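\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\allowdisplaybreaks
\DeclareMathOperator*{\osc}{osc}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\sq}[1]{\Bigl\lVert\Bigl(\sum_j#1\Bigr)^{1/2}\Bigr\rVert}
\newcommand{\Rz}{\mathrm{R}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\PH}{\mathrm{PI_H}}
\newcommand{\CP}{\mathrm{Cap}}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{myrmk}[mythm]{Remark}

\begin{document}
\title{\Large\bf Sharp Quasi-Riesz Inequalities on Fractal-Like\\ Cable Systems and Manifolds}
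\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the critical order of the quasi-Riesz transforms under regular volume growth and two-sided sub-Gaussian heat kernel bounds. We prove that, for $p\ne2$, no power of the Laplacian is then equivalent to the gradient in $L^p$. On the Sierpi\'nski cable system we obtain the exact ranges of the direct and the reverse inequalities, endpoints included. We also show that a sub-Gaussian upper bound alone allows the Riesz transform to be bounded for some $p>2$, which disproves a conjecture of Feneuil.
\end{abstract}

\section{Introduction}

We write $C,c,\kappa$ for positive constants whose values may vary from line to line. The notation $A\lesssim B$ stands for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The mean of $f$ over a set $E$ is $f_E$, and $\nm f_{p,E}=((|f|^p)_E)^{1/p}$ is the \emph{normalized} $L^p$-norm on $E$.

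Strichartz \cite{Str83} asked when $\nm{\nabla f}_p\asymp\nm{\Delta^{1/2}f}_p$ on a complete Riemannian manifold. For $p\in(1,2)$, the Riesz transform $\nabla\Delta^{-1/2}$ is always bounded. This was proved by Coulhon and Duong \cite{CD99} under doubling and Gaussian bounds, by Chen, Coulhon, Feneuil and Russ \cite{CCFR17} under doubling and sub-Gaussian bounds, and recently by Chen, Jiang, Li and Li \cite{CJLL} in general. For $p>2$, under two-sided Gaussian bounds, its boundedness is characterized by gradient estimates for the heat semi-group or for harmonic functions \cite{ACDH04,AC05,CJKS20}.

On spaces which look like a fractal at large scales, $1/2$ is not the natural exponent. One studies instead, for $p\in(1,+\infty)$ and $\gamma\in(0,1)$, the quasi-Riesz inequality of Chen \cite{Chen15} and its reverse:
\begin{align}
\nm{\nabla e^{-\Delta}f}_p&\lesssim\nm{\Delta^\gamma f}_p,\tag*{$\Rz(p,\gamma)$}\\
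\nm{\Delta^\gamma e^{-\Delta}f}_p&\lesssim\nm{\nabla f}_p.\tag*{$\RR(p,\gamma)$}
\end{align}
Here $f$ ranges over the $L^p$-domain of $\Delta^\gamma$ and over $W^{1,p}$, respectively. On the spaces considered below, the local Riesz transform is bounded on every $L^p$, so that $\Rz(p,1/2)$ amounts to the boundedness of $\nabla\Delta^{-1/2}$; see \cite[Theorem 1.5]{ACDH04} and \cite[Theorem 2.3]{Chen15}.

Devyver, Russ and Yang \cite{DRY} obtained $\Rz(p,\gamma)$ for $\gamma<1-\alpha/\beta$ on the Vicsek and the Sierpi\'nski cable systems, where $\alpha$ is the volume exponent and $\beta$ the walk dimension. The sharp results proved since then concern trees. Devyver and Russ \cite{DR24} and Feneuil \cite{Fen26} found the critical order in the Vicsek case, which gave the first bounded transforms of order $\gamma>1/2$. Baudoin, Chen and Chen \cite{BCC} settled the critical case on Ahlfors regular real trees. Beyond trees, Poincar\'e inequalities are known to imply reverse inequalities \cite{Fen26}; see also \cite{ABC} for related critical exponents. The purpose of this paper is to treat general spaces with sub-Gaussian bounds.

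Let $(X,d,m)$ be either the cable system of an infinite connected graph of bounded degree (every edge is replaced by a unit interval, see \cite[Section 3]{DRY}), or a complete connected non-compact manifold with Ricci curvature bounded from below. Let $\Delta\ge0$ be the generator of $\calE(f,f)=\int|\nabla f|^2\md m$, and let $p_t$ be the kernel of $P_t=e^{-t\Delta}$. Put $V(x,r)=m(B(x,r))$, $\Psi(r)=\max\{r^2,r^\beta\}$ and $\Upsilon(R,t)=\sup_{r>0}(R/r-t/\Psi(r))$. The condition UHK($\Psi$) is
$$p_t(x,y)\le\frac{C}{V(x,\Psi^{-1}(t))}\exp\bigl(-\Upsilon(c\,d(x,y),t)\bigr),$$
and HK($\Psi$) requires in addition the lower bound of the same form. We call $X$ \emph{fractal-like} if $V(x,r)\asymp r^\alpha$ for $r\ge1$ and HK($\Psi$) holds with $\beta>2$.

We use the following conditions, each required for all balls $B$ of radius $r\ge1$.
\begin{itemize}
\item $\RH(p,s)$: $\nm{\nabla h}_{p,B}\lesssim r^{-s}\nm h_{1,2B}$ for all $h$ harmonic in $2B$.
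\item $\PI(p,s)$: $\nm{f-f_B}_{p,B}\lesssim r^s\nm{\nabla f}_{p,2B}$ for all $f\in W^{1,p}(2B)$.
\item $\PH(p,s)$: the same inequality, but only for $f$ harmonic in $2B$.
\item $\CP(p,s)$: there is a Lipschitz function $\vphi$ with $1_B\le\vphi\le1_{2B}$ and $\nm{\nabla\vphi}_{p,2B}\lesssim r^{-s}$.
\end{itemize}
The generalized reverse H\"older inequality of \cite{DRY} is $\RH(\infty,\beta-\alpha)$. For $p\in[1,+\infty)$, let
$$\sigma(p)=\sup\{s\in(0,\beta):\RH(p,s)\text{ holds}\}.$$
Our first theorem identifies the critical order and compares it with $1/2$.

\begin{mythm}\label{thm_range}
Let $X$ be fractal-like and $p\in(1,+\infty)$.
\begin{enumerate}[(1)]
\item $\Rz(p,\gamma)$ holds if $\gamma<\sigma(p)/\beta$ and fails if $\gamma>\sigma(p)/\beta$.
\item The function $\sigma$ is concave in $1/p$, and there is $\kappa=\kappa(X)>0$ such that
$$\frac{\sigma(p)}\beta\ge\frac12+\kappa\Bigl(\frac1p-\frac12\Bigr)\text{ if }p\le2,\qquad\frac{\sigma(p)}\beta\le\frac12-\kappa\Bigl(\frac12-\frac1p\Bigr)\text{ if }p\ge2.$$
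\end{enumerate}
\end{mythm}

Thus, on every fractal-like space, some transform of order larger than $1/2$ is bounded when $p<2$, and the Riesz transform is unbounded when $p>2$. One might hope to restore the equivalence in Strichartz's question by adjusting the exponent. This is never possible.

\begin{mythm}\label{thm_never}
Let $X$ be fractal-like and $p\in(1,+\infty)\setminus\{2\}$. There is no $\gamma\in(0,1)$ for which both $\Rz(p,\gamma)$ and $\RR(p,\gamma)$ hold.
\end{mythm}

When the relevant quantities obey exact power laws, we also decide the critical cases.

\begin{mythm}\label{thm_crit}
Let $X$ be fractal-like, $p\in(1,+\infty)\setminus\{2\}$ and $\gamma\in(0,1)$.
\begin{enumerate}[(1)]
\item Assume $\RH(p,s)$ and $\PH(p,s)$ for some $s\in(0,\beta)$. Then $\Rz(p,\gamma)$ holds if and only if $\gamma<s/\beta$.
\item Assume $\PI(p,s)$ and $\CP(p,s)$ for some $s>1$. Then $\RR(p,\gamma)$ holds if and only if $\gamma>s/\beta$.
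\end{enumerate}
\end{mythm}

On a triangle of side $2^n$ in the Sierpi\'nski cable system, prescribe non-constant values at the three corners. We show in Section \ref{sec_ex} that $\int|\nabla u|^p\md m\asymp\lambda_p^n$ for the harmonic extension, and that $\int|\nabla u|^p\md m\asymp\varrho_p^n$ for the extension minimizing this integral, for some constants $\lambda_p$ and $\varrho_p$.

\begin{mycor}\label{cor_SG}
On the Sierpi\'nski cable system, for $p\in(1,+\infty)\setminus\{2\}$ and $\gamma\in(0,1)$,
$$\Rz(p,\gamma)\iff\gamma<\frac{\log(3/\lambda_p)}{p\log5},\qquad\RR(p,\gamma)\iff\gamma>\frac{\log(3/\varrho_p)}{p\log5}.$$
\end{mycor}

For instance, $\Rz(4,\gamma)$ holds exactly when $\gamma<1-\log33/\log625=0.456\ldots$, whereas \cite{DRY} gives $\gamma<0.317\ldots$. Theorems \ref{thm_range}, \ref{thm_never} and \ref{thm_crit}(2) also apply to the Sierpi\'nski carpet cable system. There we do not decide $\Rz(p,\gamma)$ at the single value $\gamma=\sigma(p)/\beta$.

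Our last result shows that the lower bound on the heat kernel cannot be dropped from Theorems \ref{thm_range}(2) and \ref{thm_never}.

\begin{mythm}\label{thm_ex}
There are $p_0>2$ and a cable system, with $V(x,r)\asymp r^6$ for $r\ge1$, which satisfies {\rm UHK($\Psi$)} with $\beta=4$ and on which $\Rz(p,1/2)$ holds for all $p\in(2,p_0)$. Its heat kernel does not satisfy the Gaussian upper bound.
\end{mythm}

\begin{myrmk}
The underlying graph has the same properties (Remark \ref{rmk_graph}). This disproves \cite[Conjecture B]{Fen25}, according to which doubling and the boundedness of the Riesz transform for some $p>2$ imply the Gaussian upper bound. It also contradicts the assertion, in the arXiv version of \cite{Fen25}, that doubling and a sub-Gaussian \emph{upper} bound rule out boundedness for $p>2$. An interpolation principle is stated there for the inequalities $\nm f_p\lesssim r^a\nm{\nabla f}_p$, with $f$ supported in a ball of radius $r$, and it fails on our graph: the inequality holds for $(p,a)=(1,2)$ and $(\infty,1)$, but not for $(2,3/2)$. Theorem \ref{thm_range} gives an independent proof of the unboundedness on fractal-like spaces.
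\end{myrmk}

Our main tool is Proposition \ref{prop_conc}. It says that the energy of a function satisfying Poincar\'e and Caccioppoli inequalities with the same exponent $s>1$ is carried by a polynomially small part of the space. It is a quantitative form of the argument of Kajino and Murugan \cite{KM20} for the singularity of energy measures. Gradients living at $k$ very different scales are then almost disjointly supported, and a critical inequality would force $k^{1/p}$ and $k^{1/2}$ to compare in the wrong way. This comparison was used on trees in \cite{BCC}, with explicit functions on arcs. Here we use harmonic functions, minimizers of a penalized $p$-energy, and the compositions $e^{i2^ju}$. The passage from harmonic functions to the semi-group through the Poisson equation follows \cite{CJKS20,DRY}, and an analogue of $\sigma$ appears in the work of Cao and Qiu \cite{CQ} on Besov spaces on p.c.f.\ fractals.

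Section \ref{sec_Poi} deals with the Poisson equation, Section \ref{sec_ex} with the examples, and Section \ref{sec_conc} with the concentration of the energy. Theorems \ref{thm_range}, \ref{thm_crit}, \ref{thm_never} and \ref{thm_ex} are proved, in this order, in Sections \ref{sec_range}--\ref{sec_short}.

\section{Poisson Equation on Fractal-Like Spaces}\label{sec_Poi}

Until the end of Section \ref{sec_never}, $X$ is fractal-like. Since $X$ is geodesic and doubling, covering and chaining allow us to replace $2B$ by $\Lambda B$, for any $\Lambda>1$, in the four conditions above. We do so without comment.

\subsection{Heat Kernel Estimates}

Let $M$ be the Hardy--Littlewood maximal operator and $\tau_B$ the exit time of the diffusion from $B$. The following consequences of HK($\Psi$) are standard; see \cite{AB15,BGK12,Dav97,GHL15}.
\begin{enumerate}[(H1)]
\item For $t>0$, we have $P_t1=1$ and $|P_tf|+t|\Delta P_tf|\lesssim Mf$. For $t=r^\beta\ge1$,
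$$p_t(x,y)+t|\partial_tp_t(x,y)|\lesssim r^{-\alpha}e^{-cd(x,y)/r},\qquad p_t(x,y)\gtrsim r^{-\alpha}\text{ if }d(x,y)\le10r.$$
\item If $B=B(x,r)$ and $r\ge1$, then $\sup_y\mathbb E_y\tau_B\lesssim r^\beta$ and $\mathbb P_x(\tau_B\le t)\lesssim\exp(-cr/t^{1/\beta})$. In particular, the Green operator $G_B$ has norm $\lesssim r^\beta$ on $L^\infty(B)$.
\item If $h$ is harmonic in $2B$, then $\nm h_{\infty,B}\lesssim\nm h_{1,2B}$. There is $\eta\in(0,1]$ such that, if $B$ has radius $r\ge1$ and $\delta\in(0,1]$,
$$\osc_{\delta B}h\lesssim\delta^\eta\osc_Bh\quad(h\text{ harmonic in }B),\qquad\osc_{\delta B}P_{r^\beta}f\lesssim\delta^\eta\nm f_\infty.$$
\item $\PI(2,\beta/2)$ and $\CP(2,\beta/2)$ hold.
\end{enumerate}
We also need two local facts. They are elementary on cable systems and classical under a lower Ricci bound.
\begin{enumerate}[(L1)]
\item On balls of radius $1$, $\nm{\nabla u}_{\infty,B}\lesssim\nm u_{\infty,2B}+\nm{\Delta u}_{\infty,2B}$. The same holds for any other fixed radius.
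\item On balls of bounded radius $r$, $\nm{f-f_B}_{p,B}\lesssim r\nm{\nabla f}_{p,B}$ for every $p\in[1,+\infty)$.
\end{enumerate}
Chaining (L2) gives $\nm{f-f(x)}_{1,B(x,R)}\lesssim R^CM|\nabla f|(x)$ for $R\ge1$. Hence, by (H1),
\begin{equation}\label{eqn_loc}
|f-P_1f|+|\Delta P_1f|\lesssim M|\nabla f|.
\end{equation}
Up to constant factors, $\Delta^\gamma P_t$ equals $\int_0^\infty\Delta P_{t+\tau}\tau^{-\gamma}\md\tau$, and $I-P_t$ equals $\int_0^\infty b_t(\tau)P_\tau\Delta^\gamma\md\tau$ with $b_t(\tau)=\tau^{\gamma-1}-(\tau-t)^{\gamma-1}1_{\tau>t}$. Therefore
\begin{equation}\label{eqn_frac}
|\Delta^\gamma P_tf|\lesssim t^{-\gamma}Mf,\qquad|f-P_tf|\lesssim t^\gamma M(\Delta^\gamma f).
\end{equation}
Finally, $M$ is bounded on $L^p(\ell^2)$ for $p\in(1,+\infty)$, by the Fefferman--Stein inequality \cite{GLY}.

\subsection{The Poisson Equation}

Let $B$ be a ball of radius $r$, let $\theta\in(0,1/8]$ and assume that $t=(\theta r)^\beta\ge1$. For $u$ bounded in $2B$, put
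$$Su=\frac1t\int_t^{2t}P_\tau(u1_{2B})\md\tau.$$

\begin{mylem}\label{lem_S}
If $u$ and $\Delta u$ are bounded in $2B$, then on $\frac32B$ we have
$$|u-Su|+t|\Delta(u-Su)|\lesssim t\nm{\Delta u}_{\infty,2B}+e^{-c/\theta}\nm u_{\infty,2B}.$$
\end{mylem}

\begin{proof}
For $x\in\frac32B$ and $\tau\le2t$, Dynkin's formula in $B'=B(x,r/4)$ gives
$$|P_\tau(u1_{2B})(x)-u(x)|\le2t\nm{\Delta u}_{\infty,2B}+2\,\mathbb P_x(\tau_{B'}\le2t)\nm u_{\infty,2B}.$$
Now use (H2) and the identity $t\Delta Su=(P_t-P_{2t})(u1_{2B})$.
\end{proof}

\begin{myprop}\label{prop_Poi}
Let $p\in[1,+\infty)$ and $s\in(0,\beta)$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\RH(p,s)$.
\item $\nm{\nabla u}_{p,B}\lesssim r^{-s}\bigl(\nm u_{\infty,2B}+r^\beta\nm{\Delta u}_{\infty,2B}\bigr)$ for all $u$ and all balls $B$ of radius $r\ge1$.
\item $\nm{\nabla P_t}_{p\to p}\lesssim t^{-s/\beta}$ for $t\ge1$.
\end{enumerate}
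\end{myprop}

\begin{proof}
By (H3), (2) implies (1). Apply (2) to $P_tf$ with $t=r^\beta$. By (H1), for every $x\in B$,
$$\nm{\nabla P_tf}_{p,B}\lesssim r^{-s-\alpha}\int e^{-cd(x,y)/r}|f(y)|m(\md y).$$
Summing $p$-th powers over a covering of $X$ with bounded overlap gives (3).

Assume (1) or (3). Let $K(R)$ be the best constant in (2) for $1\le r\le R$, which is finite by (L1). Let $r\le R$, and suppose that $|u|\le1$ and $|\Delta u|\le r^{-\beta}$ in $2B$. Fix a small $\theta$. If $\theta r<1$, then $r^s\nm{\nabla u}_{p,B}\le C_\theta$ by (L1). Otherwise, cover $B$ by balls $B'$ of radius $\theta r$, centered in $B$, with bounded overlap. Write $u=v+w$ in $2B'$, where $w=G_{2B'}\Delta u$ if (1) is assumed, and $w=u-Su$ if (3) is assumed. By (H2) or Lemma \ref{lem_S},
$$|w|+(\theta r)^\beta|\Delta w|\lesssim\theta^\beta\text{ in }2B',\qquad\text{so}\qquad\nm{\nabla w}_{p,B'}\lesssim K(R)\theta^{\beta-s}r^{-s}.$$
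In the first case, $v$ is harmonic and bounded by a constant. In the second, $v=Su$. In both cases the assumption bounds the contribution of $v$ to $\nm{\nabla u}_{p,B}$ by $C(\theta r)^{-s}$. Hence $K(R)\le C_\theta+C\theta^{\beta-s}K(R)$. For small $\theta$, this bounds $K(R)$ independently of $R$.
\end{proof}

\section{The Sierpi\'nski Cable System and Other Examples}\label{sec_ex}

The Sierpi\'nski cable system is fractal-like with $\alpha=\log3/\log2$ and $\beta=\log5/\log2$; see \cite[Section 3]{DRY}. An $n$-skeleton $W$ is one of its triangular pieces of side $2^n$, and $m(W)=3^{n+1}$. The values at the corners of $W$, modulo constants, form a vector $v$ in a Euclidean plane.

\begin{proof}[Proof of Corollary \ref{cor_SG} from Theorem \ref{thm_crit}]
Let $E_n(v)$ be the $p$-energy $\int_W|\nabla u|^p\md m$ of the harmonic extension of $v$, and $E_n^*(v)$ the minimal $p$-energy of an extension. The $p$-th roots of $E_n$ and $E_n^*$ are norms on the plane which are invariant under the rotation of order three. Such a norm is comparable to a multiple of $|v|$, with absolute constants. So $E_n(v)\asymp e_n|v|^p$ and $E_n^*(v)\asymp e_n^*|v|^p$.

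Cut an $(n+k)$-skeleton into $k$-skeletons. Their corners form the vertices of a dilated $n$-skeleton, on which harmonic functions remain harmonic. Hence $e_{n+k}\asymp e_ne_k$. Minimizing first inside the $k$-skeletons gives $e_{n+k}^*\asymp e_n^*e_k^*$. By Fekete's lemma, $e_n\asymp\lambda_p^n$ and $e_n^*\asymp\varrho_p^n$ for some $\lambda_p,\varrho_p>0$.

Let $2^{sp}=3/\lambda_p$. For harmonic $h$, the maximum principle gives $\nm{\nabla h}_{p,W}\asymp2^{-ns}\osc_Wh$. A large ball $B$ is covered by a connected union of boundedly many skeletons of comparable size inside $\frac32B$. This proves $\RH(p,s)$ and $\PH(p,s)$. The maps $T_1,T_2,T_3$ sending $v$ to the corner values of the three sub-skeletons are symmetric with eigenvalues $3/5$ and $1/5$. So $(3/5)^p\le\lambda_p\le3(3/5)^p$, and $0<s<\beta$.

Now let $2^{sp}=3/\varrho_p$. We check the known bound $\varrho_p<\min\{1,3\cdot2^{-p}\}$; see \cite{HPS}. On a $1$-skeleton, the affine extension of $v$ has energy $3\cdot2^{-p}E_0^*(v)$. The extension equal to the median corner value at the three midpoints has energy at most $E_0^*(v)$. For $v\ne0$, neither satisfies the Euler--Lagrange equations. By compactness, $E_1^*\le(1-c)\min\{1,3\cdot2^{-p}\}E_0^*$, and iteration gives the bound. In particular, $s>1$.

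The corner values of a function $f$ on a $k$-skeleton in $W$ differ by at most $C\varrho_p^{-k/p}\nm{\nabla f}_{L^p(W)}$. Summing over $k\le n$ gives $\osc_Wf\lesssim2^{ns}\nm{\nabla f}_{p,W}$, hence $\PI(p,s)$. Minimal extensions of corner values in $\{0,1\}$ give $\CP(p,s)$. So both parts of Theorem \ref{thm_crit} apply.
\end{proof}

The maps $T_i$ are conjugate by rotations of order three, so for a unit vector $v$ with argument $\phi$,
$$\sum_i|T_iv|^4=\sum_i\Bigl(\frac{5+4\cos(2\phi+2\pi i/3)}{25}\Bigr)^2=\frac{99}{625}.$$
Hence $\lambda_4=99/625$, which gives the value quoted in the introduction.

\begin{myrmk}
On the Vicsek cable systems, the description of harmonic functions in \cite[Section 3]{DRY} shows that all four conditions hold with $s=1+(\alpha-1)/p$. So both inequalities fail at $\gamma=s/\beta$ when $p\ne2$, as they do on real trees \cite{BCC}.

The cable system of the cell graph of the standard Sierpi\'nski carpet is fractal-like by \cite{BB99,BBK06}. It satisfies $\PI(p,s)$ and $\CP(p,s)$ for all $p\in(1,+\infty)$ with $s=d_{w,p}/p$, where $d_{w,p}$ is the $p$-walk dimension \cite{MS}. Moreover, $s>1$ by \cite[Theorem 2.27]{Shi}. So, for $p\ne2$, $\RR(p,\gamma)$ holds there if and only if $\gamma>d_{w,p}/(p\beta)$.
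\end{myrmk}

\section{Concentration of the Energy}\label{sec_conc}

Fix dyadic cubes \cite{HK12}. These are nested Borel partitions $\calD_k$, $k\ge0$, of $X$ such that $B(z_Q,c2^k)\subseteq Q\subseteq B(z_Q,C2^k)$ for $Q\in\calD_k$. Given $p$ and $u$, let $g_k$ be the function equal to $\nm{\nabla u}_{p,Q}$ on each $Q\in\calD_k$.

\begin{myprop}\label{prop_conc}
Let $p\in(1,+\infty)$, $s>1$, $a\ge0$ and $Q\in\calD_n$. Assume that, for every ball $B$ of radius $\rho\ge1$ with $2B\subseteq Q$ and every $\theta\in(0,1)$,
\begin{align}
\nm{u-u_B}_{p,B}&\le K\rho^s\nm{\nabla u}_{p,2B},\label{eqn_P}\\
\nm{\nabla u}_{p,B}&\le\theta\bigl(\nm{\nabla u}_{p,2B}+a\bigr)+K_\theta\rho^{-s}\nm{u-u_{2B}}_{1,2B}.\label{eqn_C}
\end{align}
Then, with $C$ and $\kappa$ depending only on $X$, $p$, $s$, $K$ and $(K_\theta)$,
$$\nm{\nabla u}_{p/2,Q}\le\nm{g_0}_{p/2,Q}\le C\bigl(2^{-\kappa n}\nm{\nabla u}_{p,Q}+a\bigr).$$
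\end{myprop}

\begin{proof}
We claim that there is an integer $L$ with the following property. If $L\le k\le n$, $Q'\in\calD_k$, $Q'\subseteq Q$ and $g_k>a$ on $Q'$, then $g_{k-L}/g_k\notin[1/2,2]$ somewhere in $Q'$.

Suppose that this fails for some large $L$, and normalize $g_k=1$ on $Q'$. Take $B=B(z_{Q'},\rho)$ with $\rho\asymp2^k$ and $10B\subseteq Q'$, and put $\delta=2^{k-L}/\rho\asymp2^{-L}$. Then $\nm{\nabla u}_{p,B}\gtrsim1$, and $\nm{\nabla u}_{p,B'}\lesssim1$ for all balls $B'\subseteq10B$ of radius at least $\delta\rho$. Any $x\in2B$ is joined to $z_{Q'}$ by $O(1/\delta)$ balls of radius $2\delta\rho$ centered on a geodesic. By \eqref{eqn_P}, the mean oscillation of $u$ on each of them is $O((\delta\rho)^s)$. Hence
$$\nm{u-u_{2B}}_{1,2B}\lesssim\delta^{s-1}\rho^s.$$
Now \eqref{eqn_C} gives $1\lesssim\theta+K_\theta\delta^{s-1}$. This is false if we first choose $\theta$ small and then $L$ large, which proves the claim.

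For $Q'$ as in the claim, $Y=(g_{k-L}/g_k)^p$ has mean $1$ on $Q'$. Each subcube in $\calD_{k-L}$ occupies a fixed proportion of $Q'$, so
$$(\sqrt Y)_{Q'}=1-\tfrac12\nm{1-\sqrt Y}_{2,Q'}^2\le1-c.$$
On the cubes where $g_k\le a$, we use Jensen's inequality. It follows that the means $I_k=(g_k^{p/2})_Q$ satisfy $I_{k-L}\le(1-c)I_k+ca^{p/2}$. They are non-decreasing in $k$, and iteration gives the second inequality. The first is Jensen's inequality.
\end{proof}

Covering a ball by cubes of comparable size, we obtain the following.

\begin{mycor}\label{cor_conc}
If $\RH(p,s)$ and $\PH(p,s)$ hold with $p,s>1$, then $\nm{\nabla h}_{p/2,B}\lesssim r^{-s-\kappa}\nm h_{1,2B}$ whenever $B$ has radius $r\ge1$ and $h$ is harmonic in $2B$.
\end{mycor}

Concentration will be used through the next lemma. We say that $N_1,\ldots,N_k$ \emph{grow fast} if each $N_j$ exceeds a suitable threshold depending on $k$, on the preceding terms and on the fixed constants.

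\begin{mylem}\label{lem_disj}
Let $F_1,\ldots,F_k$ be functions on a ball $\Omega$ with $0\le F_j\le CN_j^C$ and $\nm{F_j}_{1/2,\Omega}\le CN_j^{-\kappa}$. If the $N_j$ grow fast, then
$$\Bigl|\,\sq{F_j^2}_{p,\Omega}-\Bigl(\sum_j\nm{F_j}_{p,\Omega}^p\Bigr)^{1/p}\Bigr|\le4.$$
\end{mylem}

\begin{proof}
The set $A_j=\{F_j>1/k\}$ has relative measure at most $(CkN_j^{-\kappa})^{1/2}$. So we may assume that $\nm{F_i1_{A_j}}_{p,\Omega}\le k^{-2}$ for $i<j$. Let $F_i'$ be the restriction of $F_i$ to $A_i\setminus\bigcup_{j>i}A_j$. Then $\nm{F_i-F_i'}_{p,\Omega}\le2/k$. The $F_i'$ are disjointly supported, so for them the two quantities coincide.
\end{proof}

\section{Proof of Theorem \ref{thm_range}}\label{sec_range}

By (H3) and (L1), $\RH(p,\eta)$ holds, so $\sigma(p)>0$.

(1) Let $\beta\gamma<s<\sigma(p)$. By Proposition \ref{prop_Poi}, $\nm{\nabla P_tf}_p\to0$ as $t\to+\infty$. Together with \eqref{eqn_frac}, the same proposition gives
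$$\nm{\nabla P_1f}_p\le\sum_{k\ge0}\nm{\nabla P_{2^k}(I-P_{2^k})f}_p\lesssim\sum_{k\ge0}2^{k(\gamma-s/\beta)}\nm{\Delta^\gamma f}_p\lesssim\nm{\Delta^\gamma f}_p.$$
Conversely, $\Rz(p,\gamma)$ gives $\nm{\nabla P_tf}_p\lesssim\nm{\Delta^\gamma P_{t-1}f}_p\lesssim t^{-\gamma}\nm f_p$ for $t\ge2$. The range $t\in[1,2]$ is covered by (H1) and (L1). By Proposition \ref{prop_Poi},
\begin{equation}\label{eqn_RRH}
\Rz(p,\gamma)\implies\RH(p,\beta\gamma),
\end{equation}
and so $\beta\gamma\le\sigma(p)$.

(2) By Proposition \ref{prop_Poi} and the Riesz--Thorin theorem, $\sigma$ is concave in $1/p\in(0,1]$. The spectral theorem gives $\nm{\nabla P_t}_{2\to2}\lesssim t^{-1/2}$, hence $\RH(2,\beta/2)$. If $B$ has radius $t^{1/\beta}\ge1$ and $\Lambda$ is a large constant, then by (H1)
$$2\int_t^{\Lambda t}\nm{\nabla P_\tau1_B}_2^2\md\tau=\nm{P_t1_B}_2^2-\nm{P_{\Lambda t}1_B}_2^2\gtrsim m(B).$$
So the rate $t^{-1/2}$ cannot be improved, and $\sigma(2)=\beta/2$. Since $\beta/2>1$, Corollary \ref{cor_conc} applies with $p=2$ by (H4). It gives $\sigma(1)>\beta/2$. Both inequalities now follow from concavity.\qed

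\section{Proof of Theorem \ref{thm_crit}}

\subsection{The Quasi-Riesz Inequality}

Assume $\RH(p,s)$ and $\PH(p,s)$. We first show that the exponent $s$ is attained near every point.

\begin{mylem}\label{lem_harm}
For $x\in X$ and $r\ge4$, there are a ball $B\subseteq B(x,30r)$ of radius $r$ and a function $h$ harmonic in $5B$ such that $|h|\lesssim r^s$ and $\nm{\nabla h}_{p,B}\asymp1$.
\end{mylem}

\begin{proof}
Let $B_0=B(x,5r)$ and $w=r^{-\beta}G_{10B_0}1_{B_0}$. By (H2), $|w|\lesssim1$. Let $\vphi$ be the cutoff function of $2B_0$ given by $\CP(2,\beta/2)$. Then
$$r^{\alpha-\beta}\asymp\calE(w,\vphi)\lesssim r^{(\alpha-\beta)/2}\nm{\nabla w}_{L^2(4B_0\setminus2B_0)}.$$
So there is a ball $B$ of radius $r$, centered in $4B_0\setminus2B_0$, with $\nm{\nabla w}_{2,B/4}\gtrsim r^{-\beta/2}$. The function $w$ is harmonic in $5B$. By $\RH(2,\beta/2)$, its mean oscillation on $B/2$ is $\gtrsim1$. By $\PH(p,s)$ and $\RH(p,s)$, $\nm{\nabla w}_{p,B}\asymp r^{-s}$. Take $h=r^sw$.
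\end{proof}

Consequently $\sigma(p)=s$. By Theorem \ref{thm_range}, it remains to disprove $\Rz(p,\gamma)$ for $\gamma=s/\beta$. Suppose that it holds.

Let $k$ be large, let $\theta=(\log k)^{-2}$ and let $r_1,\ldots,r_k\ge4/\theta$. For each $j$, consider a finite family $\mathcal B_j$ of balls of radius $r_j$ with bounded overlap. For each $B\in\mathcal B_j$, let $h^B$ be bounded and harmonic in $2B$. Put
$$F_j=\Bigl(\sum_{B\in\mathcal B_j}|\nabla h^B|^21_B\Bigr)^{1/2},\qquad H_j=r_j^{-s}\sum_{B\in\mathcal B_j}\nm{h^B}_{\infty,2B}1_B.$$
We claim that
\begin{equation}\label{eqn_sqR}
\sq{F_j^2}_p\lesssim(\log k)^{2s}\sq{H_j^2}_p.
\end{equation}
Indeed, with $t=(\theta r_j)^\beta$, we have $Sh^B=P_1v^B$, where $v^B=t^{-1}\int_t^{2t}P_{\tau-1}(h^B1_{2B})\md\tau$. By \eqref{eqn_frac},
$$|\Delta^\gamma v^B|\lesssim(\theta r_j)^{-s}\nm{h^B}_{\infty,2B}M1_B.$$
Apply $\Rz(p,\gamma)$ to $\sum_B\pm v^B$ with independent random signs. The Khintchine and Fefferman--Stein inequalities give \eqref{eqn_sqR} with $Sh^B$ in place of $h^B$ on the left. Next, Lemma \ref{lem_S} and Proposition \ref{prop_Poi}(2), used on balls of radius $\theta r_j$, give
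$$\nm{\nabla(h^B-Sh^B)}_{p,B}\lesssim(\theta r_j)^{-s}e^{-c/\theta}\nm{h^B}_{\infty,2B}.$$
The total error is thus at most $Ck\theta^{-s}e^{-c/\theta}\max_j\nm{H_j}_p$. Since $ke^{-c/\theta}\lesssim1$, this proves \eqref{eqn_sqR}.

\emph{The case $p<2$.} Here $s>\beta/2>1$ by Theorem \ref{thm_range}. Let the $r_j$ grow fast, and let $\Omega$ be a ball of radius $100r_k$. By Lemma \ref{lem_harm}, we can take for $\mathcal B_j$ a family of $\asymp m(\Omega)r_j^{-\alpha}$ disjoint balls in $\Omega$, with $|h^B|\lesssim r_j^s$ and $\nm{\nabla h^B}_{p,B}\asymp1$. Then $H_j\lesssim1_\Omega$ and $\nm{F_j}_{p,\Omega}\asymp1$. Moreover, $F_j\lesssim r_j^s$ by (L1), and $\nm{F_j}_{p/2,\Omega}\lesssim r_j^{-\kappa}$ by Corollary \ref{cor_conc}. Lemma \ref{lem_disj} and \eqref{eqn_sqR} give
$$k^{1/p}\lesssim(\log k)^{2s}k^{1/2},$$
which is false for large $k$.

\emph{The case $p>2$.} Here $s<\beta/2$. Let $10\le N_1,\ldots,N_k$ grow fast, and then let $R$ be large. Take a ball $\Omega$ of radius $R$ and a function $h$ as in Lemma \ref{lem_harm}. Let $\mathcal B_j$ be a covering of $\Omega$ by balls of radius $r_j=R/N_j$ centered in $\Omega$, and let $h^B=h-h_{4B}$. Then $F_j\ge|\nabla h|$ on $\Omega$. By (H3), $\PH(p,s)$ and (H4),
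$$\nm{h^B}_{\infty,2B}\lesssim\min\bigl\{r_j^s\nm{\nabla h}_{p,8B},\ r_j^{\beta/2}\nm{\nabla h}_{2,8B},\ R^s\bigr\}.$$
Using $\RH(p,s)$ and $\RH(2,\beta/2)$ on $2\Omega$, we deduce that
$$\nm{H_j}_{p,2\Omega}\lesssim1,\qquad\nm{H_j}_{2,2\Omega}\lesssim N_j^{s-\beta/2},\qquad H_j\lesssim N_j^s1_{2\Omega}.$$
Lemma \ref{lem_disj}, applied to the $H_j$, and \eqref{eqn_sqR} give $k^{1/2}\lesssim(\log k)^{2s}k^{1/p}$. This is again false for large $k$, and part (1) is proved.\qed

\subsection{The Reverse Inequality}

Assume $\PI(p,s)$ and $\CP(p,s)$ with $s>1$. Decomposing $p_t(x,\cdot)$ over dyadic annuli and using $\PI(p,s)$, we get $\nm{f-P_tf}_p\lesssim t^{s/\beta}\nm{\nabla f}_p$ for $t\ge1$. By \eqref{eqn_loc}, $\nm{(I-P_t)P_1f}_p\lesssim t\nm{\nabla f}_p$. Since $\Delta^\gamma$ is a multiple of $\int_0^\infty(I-P_t)t^{-1-\gamma}\md t$, the inequality $\RR(p,\gamma)$ holds for $\gamma>s/\beta$.

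Now suppose that $\RR(p,\gamma)$ holds, and put $Nu=\sup_{t\ge1}t^{-\gamma}|u-P_tu|$. By \eqref{eqn_loc} and \eqref{eqn_frac}, $Nu\lesssim M|\nabla u|+M(\Delta^\gamma P_1u)$. So, by the Khintchine and Fefferman--Stein inequalities, $\RR(p,\gamma)$ alone implies
\begin{equation}\label{eqn_sqRR}
\sq{(Nu_j)^2}_p\lesssim\sq{|\nabla u_j|^2}_p.
\end{equation}
The cutoff function $\vphi$ of a ball of radius $r$ satisfies $\nm{P_t\vphi}_p\le\frac12\nm\vphi_p$ for $t=Cr^\beta$. Applying \eqref{eqn_sqRR} to it gives $r^{-\beta\gamma}\lesssim r^{-s}$, so $\gamma\ge s/\beta$. It remains to exclude $\gamma=s/\beta$.

We need test functions to which Proposition \ref{prop_conc} applies. The competitor in the next proof uses the idea of Whitney blending from Eriksson-Bique \cite{EB}.

\begin{mylem}\label{lem_min}
Let $\Omega$ be a ball, $r\ge1$, $\veps>0$, and let $f\in W_0^{1,p}(\Omega)$ take values in $[0,1]$. There is $u\in W_0^{1,p}(\Omega)$ with
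$$0\le u\le1,\qquad\nm{\nabla u}_p\le\nm{\nabla f}_p,\qquad\nm{u-f}_p\le\veps r^s\nm{\nabla f}_p,$$
which satisfies \eqref{eqn_C}, with $a=r^{-s-s/(2p-2)}$, whenever $2B\subseteq\Omega$ and $1\le\rho\le\sqrt r$. The constants $K_\theta$ depend on $\veps$, but not on $\Omega$, $r$ or $f$.
\end{mylem}

\begin{proof}
Let $u$ minimize $\nm{\nabla u}_p^p+(\veps r^s)^{-p}\nm{u-f}_p^p$ over $W_0^{1,p}(\Omega)$. Truncation and comparison with $f$ give the three displayed properties.

Let $B=B(x_0,\rho)$, let $\omega=\nm{u-u_{2B}}_{1,2B}$, and let $\delta>0$ be small. By the pigeonhole principle, there is $\rho'\in[\rho,3\rho/2]$ such that, with $B'=B(x_0,\rho')$, the shell $\Sigma=B'\setminus B(x_0,\rho'-200\delta\rho)$ satisfies
$$\int_\Sigma|\nabla u|^p\md m\lesssim\delta\int_{2B}|\nabla u|^p\md m.$$
Take a Whitney covering of $B'$ by balls $B_i=B(x_i,r_i)$, where $r_i=d(x_i,X\setminus B')/100$ and the balls $20B_i$ have bounded overlap. Put $\psi(r)=\max\{r,r^s\}$. We use $\CP(p,s)$ when $r_i\ge1$, and Lipschitz cutoffs built from the distance otherwise. This gives a partition of unity $(\chi_i)$ of $B'$ with $0\le\chi_i\le1_{2B_i}$ and $\nm{\nabla\chi_i}_{p,2B_i}\lesssim1/\psi(r_i)$. Define
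$$v=\sum_ic_i\chi_i\text{ in }B',\qquad v=u\text{ outside }B',\qquad c_i=\begin{cases}u_{B_i},&\text{if }r_i<\delta\rho,\\u_{2B},&\text{if }r_i\ge\delta\rho.\end{cases}$$
By (L2), the series $u-v=\sum_i(u-c_i)\chi_i$ converges in $W_0^{1,p}(B')$. Also $\nm{u-v}_1\lesssim m(B)\omega$.

We have $\nm{\nabla v}_{p,B_i}\lesssim\max_l|c_i-c_l|/\psi(r_i)$, where the maximum is over the $l$ such that $2B_l$ meets $B_i$. There are three cases.
\begin{itemize}
\item If $r_i,r_l<\delta\rho$, then $|c_i-c_l|\lesssim\psi(r_i)\nm{\nabla u}_{p,20B_i}$ by $\PI(p,s)$ or (L2), and $20B_i\subseteq\Sigma$.
\item If $r_i,r_l\ge\delta\rho$, then $c_i=c_l$.
\item Otherwise $r_i\asymp r_l\asymp\delta\rho$, and $|c_i-c_l|/\psi(r_i)\le C_\delta\rho^{-s}\omega$.
\end{itemize}
Since $u$, $v$ and $f$ take values in $[0,1]$, comparing $u$ with $v$ gives
$$\nm{\nabla u}_{p,B}^p\lesssim\delta\nm{\nabla u}_{p,2B}^p+C_\delta(\rho^{-s}\omega)^p+\veps^{-p}r^{-sp}\omega.$$
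As $(\rho^sr^{-sp})^{p/(p-1)}\le a^p$, Young's inequality bounds the last term by $\delta a^p+C_{\delta,\veps}(\rho^{-s}\omega)^p$. This proves \eqref{eqn_C}.
\end{proof}

Let $\gamma=s/\beta$. For large $r$, let $n(r)$ be the largest $n$ such that all cubes of $\calD_n$ have diameter at most $\sqrt r/2$. By $\PI(p,s)$ and Proposition \ref{prop_conc}, the function $u$ of Lemma \ref{lem_min} satisfies
\begin{equation}\label{eqn_g}
\nm{g_0}_{p/2,Q}\lesssim r^{-\kappa}\bigl(\nm{\nabla u}_{p,Q}+r^{-s}\bigr)\quad\text{for }Q\in\calD_{n(r)},\ Q\subseteq\Omega.
\end{equation}
Below, $\veps$ is a small fixed constant.

\emph{The case $p>2$.} Let $r_1,\ldots,r_k$ grow fast. Since the volume grows polynomially, there is a ball $\Omega=B(o,R)$ with $R\ge100r_k$ and
\begin{equation}\label{eqn_Fol}
V(o,R+r_k)\le(1+1/r_k)V(o,R-r_k).
\end{equation}
Let $f_j$ be the sum of the cutoff functions of the balls $B(z,r_j)$, where $z$ runs over a maximal $10r_j$-separated subset of $\frac12\Omega$. Then $\nm{\nabla f_j}_{p,\Omega}\lesssim r_j^{-s}$. As $f_j$ vanishes on $B(z,8r_j)\setminus B(z,2r_j)$, (H1) gives $f_j-P_{r_j^\beta}f_j\ge c$ on each $B(z,r_j)$.

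Let $u_j$ be given by Lemma \ref{lem_min} for $f_j$ and $r_j$. Let $w_j$ be obtained by gluing the means of $u_j$ over unit balls with a Lipschitz partition of unity at scale $1$. It is supported in $2\Omega$, and by (L2),
$$|\nabla w_j(x)|\lesssim\min\{1,\nm{\nabla u_j}_{p,B(x,C)}\},\qquad\nm{w_j-f_j}_{p,2\Omega}\lesssim\veps+r_j^{-s}.$$
Hence $\nm{Nw_j}_{1,2\Omega}\gtrsim r_j^{-s}$. Put $F_j=r_j^s|\nabla w_j|$. Then $F_j\lesssim r_j^s$ and $\nm{F_j}_{p,2\Omega}\lesssim1$. Also $\nm{F_j}_{p/2,2\Omega}\lesssim r_j^{-\kappa}$. This follows from \eqref{eqn_g} on the cubes contained in $\Omega$, and from \eqref{eqn_Fol} and H\"older's inequality on the other cubes meeting $\Omega$. By \eqref{eqn_sqRR} and Lemma \ref{lem_disj},
$$k^{1/2}\lesssim k^{-1/2}\sum_jr_j^s\nm{Nw_j}_{1,2\Omega}\le\sq{(r_j^sNw_j)^2}_{p,2\Omega}\lesssim\sq{F_j^2}_{p,2\Omega}\lesssim k^{1/p}.$$
This is false for large $k$.

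\emph{The case $p<2$.} Let $B_0$ be a ball of large radius $r$. Apply Lemma \ref{lem_min} to its cutoff function, with $\Omega=100B_0$. The mean oscillation of $u$ on $4B_0$ is $\gtrsim1$, so $\PI(p,s)$ gives $\nm{\nabla u}_{p,8B_0}\asymp\nm{\nabla u}_{p,\Omega}\asymp r^{-s}$. For $x\in9B_0$, put
$$A(x)=r^{-s}+\max_\rho\nm{\nabla u}_{p,B(x,\rho)},\qquad A^+(x)=A(x)+\nm{\nabla u}_{p,B(x,4\sqrt r)},$$
where $\rho$ runs over the powers of $2$ in $[1,\sqrt r]$. We will prove that
\begin{equation}\label{eqn_A}
r^{-s}(\log r)^{1/p}\lesssim\nm A_{p,9B_0}\lesssim r^{-s}(\log r)^{1/2},
\end{equation}
which is impossible for large $r$.

For the upper bound, let $u_j=2^{-j}(e^{i2^ju}-1)$ for $j\in\bbZ$, so that $|\nabla u_j|=|\nabla u|$. Fix $B=B(x,\rho)$ as in the definition of $A(x)$. Let $y,z$ be independent points, uniformly distributed in $2B$, and let $D=u(y)-u(z)$. With $t=\rho^\beta$, (H1) gives
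\begin{align*}
2^{j+1}\rho^sNu_j(x)&\ge1-|P_te^{i2^ju}(x)|^2\\
&=\iint\bigl(1-\cos2^j(u(y')-u(z'))\bigr)p_t(x,y')p_t(x,z')m(\md y')m(\md z')\\
&\gtrsim\mathbb E(1-\cos2^jD).
\end{align*}
On the other hand,
$$\nm{u-u_{2B}}_{1,2B}\le\mathbb E|D|\lesssim\sum_{j\in\bbZ}2^{-j}\mathbb E(1-\cos2^jD).$$
Put $\ell=\rho^sA^+(x)$. Then $r^{-s}\le\ell\le r^C$, and $\mathbb E|D|^p\lesssim\ell^p$ by $\PI(p,s)$. Let $\delta\in(0,1)$. Since $1-\cos\xi\le2\min\{1,|\xi|^p\}$, the terms with $2^j\ell\notin[\delta,1/\delta]$ add up to $O(\delta^{p-1}\ell)$. At most $C_\delta$ terms remain, and they have $|j|\le C\log r$ once $r\ge1/\delta$. So \eqref{eqn_C} gives
$$A(x)\le r^{-s}+C(\theta+K_\theta\delta^{p-1})A^+(x)+C_{\theta,\delta}\max_{|j|\le C\log r}Nu_j(x).$$
Choose $\theta$ and then $\delta$ so that the coefficient of $A^+(x)$ is at most $1/2$, and absorb $A(x)$. We have $\nm{A^+-A}_{p,9B_0}\lesssim r^{-s}$. By \eqref{eqn_sqRR}, the maximum has norm $O(r^{-s}(\log r)^{1/2})$. This proves the upper bound in \eqref{eqn_A}.

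For the lower bound we use the stopping argument of Stein \cite{St69}. Consider the cubes $Q\in\calD_{n(r)}$ which meet $8B_0$ and satisfy $G_Q:=\nm{\nabla u}_{p,Q}\ge cr^{-s}$. For small $c$, we have $\sum_Qm(Q)G_Q^p\gtrsim r^{\alpha-sp}$. On such a cube, \eqref{eqn_g} reads $\nm{g_0}_{p/2,Q}\lesssim r^{-\kappa}G_Q$. Hence, for large $r$ and $\lambda\le r^{\kappa/2}G_Q$,
$$\int_{Q\cap\{g_0\le\lambda\}}g_0^p\md m\le\lambda^{p/2}\int_Qg_0^{p/2}\md m\le\tfrac12m(Q)G_Q^p.$$
Let $g^*=\max_{k\le n(r)}g_k$, so that $g^*\lesssim A$ on $Q$. For $\lambda>G_Q$, the set $Q\cap\{g^*>\lambda\}$ is the union of the maximal subcubes $Q'$ with $\nm{\nabla u}_{p,Q'}>\lambda$. By maximality and doubling, $\nm{\nabla u}_{p,Q'}\lesssim\lambda$. Therefore, for $G_Q<\lambda\le r^{\kappa/2}G_Q$,
$$\lambda^pm(Q\cap\{g^*>\lambda\})\gtrsim\int_{Q\cap\{g_0>\lambda\}}g_0^p\md m\ge\tfrac12m(Q)G_Q^p.$$
Integrate against $\md\lambda/\lambda$ and sum over $Q$. This gives the lower bound in \eqref{eqn_A}, and part (2) is proved.\qed

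\section{Proof of Theorem \ref{thm_never}}\label{sec_never}

Suppose that $\Rz(p,\gamma)$ and $\RR(p,\gamma)$ both hold, and put $s=\beta\gamma$. By \eqref{eqn_RRH}, $\RH(p,s)$ holds. By \eqref{eqn_sqRR} for a single function,
\begin{equation}\label{eqn_PP}
\nm{f-P_tf}_p\lesssim t^{s/\beta}\nm{\nabla f}_p\quad\text{for }t\ge1.
\end{equation}
In view of Theorem \ref{thm_crit}(1), the next proposition gives a contradiction. Its point is to turn the global inequality \eqref{eqn_PP} into a local one.

\begin{myprop}
Let $p\in(1,+\infty)$ and $s\in(0,\beta)$. Then $\RH(p,s)$ and \eqref{eqn_PP} imply $\PH(p,s)$.
\end{myprop}

\begin{proof}
\emph{Step 1.} We show that every ball $B=B(x,r)$ with $r\ge1$ has a Lipschitz cutoff function $1_B\le\vphi\le1_{2B}$ such that, for all locally Lipschitz $u$,
\begin{equation}\label{eqn_CS}
\nm{\nabla(\vphi u)}_p\lesssim\nm{\nabla u}_{L^p(2B)}+r^{-s}\nm u_{L^p(2B)}.
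\end{equation}
Let $\veps>0$ be small, $\ell\ge1/\veps$ and $R>0$. Put $w=P_{(c\ell)^\beta}1_{B(x,R+\ell/2)}$ and $\phi=\min\{(3w-1)^+,1\}$. For small $c$, (H1) shows that $\phi=1$ on $B(x,R)$ and $\phi=0$ outside $B(x,R+\ell)$. Apply Proposition \ref{prop_Poi}(2) and (L1) to $w-w(y)$. By (H1) and (H3), for $1\le\rho\le\ell$,
$$\nm{\nabla\phi}_{p,B(y,\rho)}\lesssim(\rho/\ell)^\eta\rho^{-s},\qquad\nm{\nabla\phi}_\infty\lesssim\ell^{-\eta}.$$
Since $\int|P_tf|^p|\nabla\phi|^p\md m\le\int|f|^pP_t(|\nabla\phi|^p)\md m$, it follows that $\nm{(P_tf)\nabla\phi}_p\lesssim(\rho/\ell)^\eta\rho^{-s}\nm f_p$ for $t=\rho^\beta$. Let $T$ be the largest power of $2$ not exceeding $(\veps\ell)^\beta$, and write
$$f=(I-P_1)f+\sum_{1\le2^k<T}P_{2^k}(I-P_{2^k})f+P_Tf.$$
By \eqref{eqn_PP},
\begin{equation}\label{eqn_trace}
\nm{f\nabla\phi}_p\lesssim\veps^\eta\nm{\nabla f}_p+(\veps\ell)^{-s}\nm f_p.
\end{equation}

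Let $R_j=(2-2^{-j})r$ and $\ell_j=2^{-j-1}r$, and let $J$ be the first $j\ge0$ with $\ell_j<1/\veps$. For $j<J$, let $\phi_j$ be the function above for $R_j$ and $\ell_j$. Let $\phi_J$ be a $1/\ell_J$-Lipschitz cutoff function between $B(x,R_J)$ and $B(x,R_{J+1})$. Put $b_j=\nm{\nabla(\phi_ju)}_p$. Since $u\nabla\phi_j=(\phi_{j+1}u)\nabla\phi_j$, \eqref{eqn_trace} gives
$$b_j\le\nm{\nabla u}_{L^p(2B)}+C\veps^\eta b_{j+1}+C_\veps2^{js}r^{-s}\nm u_{L^p(2B)}\quad\text{for }j<J.$$
For $j=J$ the same holds without the middle term, because $1/2\le\ell_J<1/\veps$. Fix $\veps$ with $C\veps^\eta2^s\le1/2$ and iterate. This gives \eqref{eqn_CS} for $\vphi=\phi_0$.

\emph{Step 2.} Let $\mu=m(\{f\ne0\})$. By (H1), $\nm{P_tf}_p\lesssim(t^{-\alpha/\beta}\mu)^{1-1/p}\nm f_p$. Taking $t=C(1+\mu)^{\beta/\alpha}$ in \eqref{eqn_PP}, we get
\begin{equation}\label{eqn_FK}
\nm f_p\lesssim\bigl(1+m(\{f\ne0\})\bigr)^{s/\alpha}\nm{\nabla f}_p.
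\end{equation}

\emph{Step 3.} We show that, for every $\veps>0$, every ball $B$ of radius $r\ge1$ and every $h$ harmonic in $2B$,
\begin{equation}\label{eqn_osc}
\osc_Bh\le\veps\osc_{2B}h+C_\veps r^s\nm{\nabla h}_{p,2B}.
\end{equation}
For bounded $r$ this holds even without the first term, by (H3) and (L2). So, if it fails, there is a sequence of balls and harmonic functions with
$$r\to+\infty,\qquad\osc_{2B}h=1,\qquad\osc_Bh>\veps,\qquad G:=r^s\nm{\nabla h}_{p,2B}\to0.$$
Fix a small $\lambda>0$. Since $h(B)$ is an interval, the pigeonhole principle gives $y\in B$ such that the numbers
$$a_j=r^{-\alpha}m\bigl(B(y,2^{-j}r)\cap\{|h-h(y)|<2^{-j}\lambda\}\bigr),\quad j\ge0,$$
satisfy $a_0\lesssim\lambda/\veps$.

We now run a De Giorgi iteration. Let $u=\min\{(2-2^{j+1}|h-h(y)|/\lambda)^+,1\}$, and let $\vphi$ be the cutoff function of $B(y,2^{-j-1}r)$ from Step 1. Applying \eqref{eqn_FK} and \eqref{eqn_CS} to $\vphi u$ gives, when $r\ge2^{j+1}$,
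$$a_{j+1}\le C^{j+1}(r^{-\alpha}+a_j)^{sp/\alpha}(a_j+\lambda^{-p}G^p).$$
Along a subsequence, each $a_j$ has a limit $\bar a_j$, and $\bar a_{j+1}\le C^{j+1}\bar a_j^{1+sp/\alpha}$. If $\lambda$ is small enough, $\bar a_j$ therefore decays faster than any exponential. But by (H3), the set defining $a_j$ contains the ball $B(y,c(2^{-j}\lambda)^{1/\eta}r)$. So $\bar a_j\gtrsim(2^{-j}\lambda)^{\alpha/\eta}$. This contradiction proves \eqref{eqn_osc}.

\emph{Step 4.} Let $h$ be harmonic in $B(x_0,4R)$, where $R\ge2$. Let $Z<+\infty$ be the supremum of $r^\alpha\osc_{B(x,r)}h$ over all $x$ and $r\ge1$ with $d(x,x_0)+4r\le3R$. For such a ball $B$ with $r\ge2$, the connected set $2B$ is covered by boundedly many such balls of radius $r/2$. Hence $r^\alpha\osc_{2B}h\lesssim Z$, and Step 3 gives
$$Z\le C\veps Z+C_\veps R^{\alpha+s}\nm{\nabla h}_{p,B(x_0,3R)}.$$
For small $\veps$, we get $\osc_{B(x_0,R/2)}h\lesssim R^s\nm{\nabla h}_{p,B(x_0,3R)}$. This implies $\PH(p,s)$.
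\end{proof}

\section{Proof of Theorem \ref{thm_ex}}\label{sec_short}

We add edges to $\bbZ^3$ which change the distance drastically but hardly affect the energy. Shortcuts at all scales were used for other purposes by Le Donne, Li and Rajala \cite{LLR}.

For $j\ge0$, $z\in4^{j+1}\bbZ^3$ and $i\in\{1,2,3\}$, join $z+4^je_i$ to $z+3\cdot4^je_i$ by a new edge, called a \emph{shortcut of level $j$}. Its endpoints lie in $4^j\bbZ^3\setminus4^{j+1}\bbZ^3$, and each of them determines $j$, $i$ and $z$. So every vertex belongs to at most one shortcut. Let $X$ be the resulting cable system. We write $\nabla_0$, $\Delta_0$ and $M_0$ for the gradient, the Laplacian and the maximal operator of the original lattice. For a function $v$ on $\bbZ^3$, let $Jv$ be its extension to $X$ which is linear on each cable.

\subsection{Volume Growth and Sobolev Norms}

Let $D_k$ be the largest distance in $X$ between neighbors of the lattice $4^k\bbZ^3$. Then $D_k\le2D_{k-1}+1$, so $D_k\lesssim2^k$. It follows that $d(x,y)\lesssim|x-y|^{1/2}$ for all vertices $x,y$, and $V(x,r)\gtrsim r^6$ for $r\ge1$.

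For the converse, define $\pi_k:\bbZ\to\bbZ$ by $\pi_0(x)=x$ and
$$\pi_k(4x+a)=2\pi_{k-1}(x)+b_a\bigl(\pi_{k-1}(x+1)-\pi_{k-1}(x)\bigr),\qquad(b_0,b_1,b_2,b_3)=(0,1,2,1).$$
By induction, $\pi_k$ has increments $\pm1$, sends $4^kl$ to $2^kl$, and maps $[4^kl,4^k(l+1)]$ into $[2^kl,2^k(l+1)]$. Applied to each coordinate, it takes the same value at both ends of any shortcut of level less than $k$.

Call a shortcut \emph{long} if its level is at least $k$. A path of length less than $2^k$ without long shortcuts thus has Euclidean diameter $O(4^k)$, and it cannot join two distinct points of $4^k\bbZ^3$. The long shortcuts form a partial matching of $4^k\bbZ^3$. So, for a vertex $x$, the ball $B(x,2^{k-1})$ contains at most two points of $4^k\bbZ^3$. All its vertices are within Euclidean distance $O(4^k)$ of $x$ or of one of these points. Hence $V(x,r)\asymp r^6$ for $r\ge1$.

If $Q$ is a cube of $\bbZ^3$ and $y\in Q$, then $|v(y)-v_Q|\lesssim\sum_{z\in Q}|\nabla_0v(z)|(1+|z-y|)^{-2}$. By H\"older's inequality, for $1<q<3$ and $0<a<3-q$,
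\begin{equation}\label{eqn_point}
|v(y)-v_Q|^q\lesssim\sum_{z\in Q}|\nabla_0v(z)|^q(1+|z-y|)^{-a}.
\end{equation}
Apply this to both ends of each shortcut of level $j$, with a cube of side $\asymp4^j$ containing them. For fixed $z$ and $l$, the endpoints $y$ which contribute with $1+|z-y|\asymp4^l$ have level at least $l-C$, so there are boundedly many of them. Summing over $l$, we obtain
\begin{equation}\label{eqn_equiv}
\nm{\nabla Jv}_q\asymp\nm{\nabla_0v}_q\quad\text{for }1<q<3.
\end{equation}

\subsection{The Heat Kernel}

Let $\beta=4$. By \cite[Theorem 1.12 and Lemma 5.1]{AB15}, on an unbounded doubling space, UHK($\Psi$) follows from the next two properties.
\begin{enumerate}[(a)]
\item For some $\nu>0$, the first Dirichlet eigenvalue of every open set $D\subseteq B(x,r)$ satisfies $\lambda_1(D)\gtrsim\Psi(r)^{-1}(V(x,r)/m(D))^\nu$.
\item For all $x,R,r$, there is a cutoff function $\vphi$ for $B(x,R)\subseteq B(x,R+r)$ such that, with $U=B(x,R+r)\setminus B(x,R)$ and for all $f$,
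$$\int_Uf^2|\nabla\vphi|^2\md m\lesssim\int_U\bigl(|\nabla f|^2+\Psi(r)^{-1}f^2\bigr)\md m.$$
\end{enumerate}

The Sobolev inequality on $\bbZ^3$ gives $\nm f_6\lesssim\nm{\nabla f}_2$ on $X$, so $\lambda_1(D)\gtrsim m(D)^{-2/3}$. Also $\lambda_1(D)\ge m(D)^{-2}$, since $\nm f_\infty\le\nm{\nabla f}_1$ for compactly supported $f$. These give (a) with $\nu=2/3$, for $r\ge1$ and $r<1$ respectively.

For bounded $r$, Lipschitz cutoff functions give (b). For large $r$, we start with a ball. Let $x$ be a vertex and $E$ the vertex set of $B(x,2^{k-1})$. Let $v=(1-4^{-k}\operatorname{dist}(\cdot,E))^+$, with the Euclidean distance, and $\phi=Jv$. Then $\phi$ is supported in $B'=B(x,C2^k)$. We have $|\nabla\phi|\le4^{-k}$ on lattice edges, and $|\nabla\phi|\lesssim4^{\min\{j,k\}-k}$ on shortcuts of level $j$. Therefore
$$\int f^2|\nabla\phi|^2\md m\lesssim\int_{B'}\bigl(|\nabla f|^2+4^{-2k}f^2\bigr)\md m+\sum_{j=0}^k4^{2(j-k)}\sum_{y\in4^j\bbZ^3,\ v(y)>0}f(y)^2.$$
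Apply \eqref{eqn_point} with $q=2$ on cubes of side $4^j$, enlarging $B'$ if necessary. The inner sum is at most $C\int_{B'}(|\nabla f|^2+4^{-3j}f^2)\md m$. Hence
$$\int f^2|\nabla\phi|^2\md m\lesssim\int_{B'}\bigl(|\nabla f|^2+\Psi(2^k)^{-1}f^2\bigr)\md m.$$
To get (b), take $2^k$ to be a small multiple of $r$, and let $\vphi$ be the maximum of these functions $\phi$ over a $2^{k-3}$-net of vertices of $B(x,R+r/2)$. Only balls $B'\subseteq U$ contribute to $\nabla\vphi$, and they have bounded overlap.

Thus UHK($\Psi$) holds. In particular,
\begin{equation}\label{eqn_tail}
\int_{X\setminus B(x,r)}p_t(x,y)m(\md y)\lesssim\min\{1,t/r^4\}\quad\text{for }r\ge1,\ t>0.
\end{equation}
Since $P_t1=1$, the Cauchy--Schwarz inequality gives $p_{2t}(x,x)\gtrsim t^{-3/2}$ for $t\ge1$. As $V(x,\sqrt t)\asymp t^3$, the Gaussian upper bound fails.

\subsection{The Riesz Transform}

We follow the scheme of Auscher and Coulhon \cite{AC05}, but decompose functions according to the Euclidean geometry of $\bbZ^3$. We first prove that, for finitely supported $v$,
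\begin{equation}\label{eqn_rev}
\nm{\Delta^{1/2}Jv}_q\lesssim\nm{\nabla_0v}_q\quad\text{for }1<q<2.
\end{equation}
Put $F=M_0|\nabla_0v|$ and let $\lambda>0$. The Calder\'on--Zygmund decomposition of Sobolev functions on $\bbZ^3$ \cite{AC05,BR09}, built on a Whitney covering of $\{F>\lambda\}$, gives $v=g+\sum_ib_i$. Here $b_i$ is supported in a cube of side $L_i\ge1$, and
$$|\nabla_0g|\lesssim\min\{F,\lambda\},\qquad\nm{b_i}_1\lesssim\lambda L_i^4,\qquad\sum_iL_i^3\lesssim\#\{F>\lambda\}.$$
By \eqref{eqn_equiv}, $\nm{\Delta^{1/2}Jg}_2\lesssim\nm{\nabla_0g}_2$. The function $Jb_i$ is supported in a ball $B_i$ of $X$ of radius $C\sqrt{L_i}$, and $m(2B_i)\lesssim L_i^3$. Outside $2B_i$, the function $\Delta^{1/2}Jb_i$ is a multiple of $\int_0^\infty P_tJb_i\,t^{-3/2}\md t$. So \eqref{eqn_tail} gives
$$\nm{\Delta^{1/2}Jb_i}_{L^1(X\setminus2B_i)}\lesssim\nm{b_i}_1\int_0^\infty\min\{1,t/L_i^2\}t^{-3/2}\md t\lesssim\lambda L_i^3.$$
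Consequently,
$$m(\{|\Delta^{1/2}Jv|>\lambda\})\lesssim\lambda^{-2}\sum_{z\in\bbZ^3}\min\{F(z),\lambda\}^2.$$
Integrating against $\lambda^{q-1}\md\lambda$ proves \eqref{eqn_rev}.

On $\bbZ^3$, we have $\nm{\nabla_0v}_q\asymp\nm{\Delta_0^{1/2}v}_q$ for all $q\in(1,+\infty)$. By \eqref{eqn_equiv}, the operator $T=\nabla J\Delta_0^{-1/2}$ is bounded from $\ell^q$ to $L^q$ for $1<q<3$. So $T^*T$ is bounded on $\ell^q$ for $3/2<q<3$. On $\ell^2$ we have $T^*T\ge I$, so $\nm{I-cT^*T}_{2\to2}<1$ for small $c$. By the Riesz--Thorin theorem, there is $p_0\in(2,3)$ such that $\nm{I-cT^*T}_{p\to p}<1$ for $2<p<p_0$. Fix such a $p$, with conjugate exponent $p'$.

Let $u=P_1f$, where by density we may assume that $f$ also belongs to $L^2$. Let $\bar u$ be the restriction of $u$ to $\bbZ^3$, and $w=\Delta_0^{1/2}\bar u\in\ell^2\subseteq\ell^p$. For finitely supported $v$, the function $Jv$ is linear on cables, so by \eqref{eqn_rev}
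$$|\langle T^*Tw,\Delta_0^{1/2}v\rangle|=|\calE(J\bar u,Jv)|=|\calE(u,Jv)|\lesssim\nm{\Delta^{1/2}u}_p\nm{\Delta_0^{1/2}v}_{p'}.$$
The functions $\Delta_0^{1/2}v$ are dense in $\ell^{p'}$. Therefore
$$\nm{\nabla J\bar u}_p=\nm{Tw}_p\lesssim\nm w_p\lesssim\nm{T^*Tw}_p\lesssim\nm{\Delta^{1/2}f}_p.$$
Finally, $u-J\bar u$ vanishes at both ends of each cable, and its second derivative there is $-\Delta u$. Hence $\nm{\nabla(u-J\bar u)}_p\lesssim\nm{\Delta P_1f}_p\lesssim\nm{\Delta^{1/2}f}_p$. This proves $\Rz(p,1/2)$.\qed

\begin{myrmk}\label{rmk_graph}
Consider the lazy simple random walk on the underlying graph. The Sobolev inequality bounds its transition density at time $n$ by $Cn^{-3/2}$. Its mean exit times from balls are comparable to those of the cable process, that is, to $r^4$. Together with the volume growth, these two facts give the sub-Gaussian upper bound with $\beta=4$ \cite{GT01}, and hence \eqref{eqn_tail} for the graph. The proof above then applies with $J$ omitted, so the Riesz transform of the graph is bounded for some $p>2$.
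\end{myrmk}

\end{document}
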